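\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}

\title{Exponential decay for the near-critical planar Ising model via correlation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the truncated two-point function of the critical Ising model on $a\Z^2$ in the field $a^{15/8}h$ decays exponentially, at a rate of order $h^{8/15}$ and uniformly in $a$. The ingredients are the switching lemma, the GKS and GHS inequalities, and the classical one- and two-point estimates at zero field. The new step is a lower bound, valid for every connected set of sites, on the magnetization lost when that set is deleted from the lattice.
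\end{abstract}

\maketitle

\section{Introduction and main result}

A magnetic field applied to the critical planar Ising model produces a finite correlation length. Zamolodchikov \cite{Zam89} predicted that the resulting scaling limit, later constructed in \cite{CGN16}, describes eight massive particles. Exponential decay for a fixed field on a fixed lattice goes back to \cite{LP68}, but a mass gap in the scaling limit requires a decay rate of the correct order as the field tends to zero. Such a rate was first obtained by Camia, Jiang and Newman \cite{CJN20}. In this note we derive it from classical correlation inequalities.

Let $\Lambda_N:=[-N,N]^2$ and $\Lambda_N^a:=\Lambda_N\cap a\Z^2$. We write $\langle\cdot\rangle^f_{\Lambda_N,a,h}$ for the expectation under the probability measure on $\{-1,+1\}^{\Lambda_N^a}$ with weights proportional to
\[
\exp\Big[\beta_c\sum_{uv}\sigma_u\sigma_v+a^{15/8}h\sum_{u}\sigma_u\Big].
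\]
Here $\beta_c$ is the critical inverse temperature and $uv$ runs over the nearest-neighbor edges of $\Lambda_N^a$, so the boundary conditions are free. We set $\langle\sigma_x;\sigma_y\rangle:=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle$, and $|\cdot|$ is the Euclidean norm. We prove the result in the finite-volume form given by Jiang and Klausen \cite[Theorem 1]{JK25}.

\begin{theorem}\label{thm:main}
There are constants $C_0,C_1\in(0,\infty)$ such that, for all $a\in(0,1]$, $h\in(0,a^{-15/8}]$, $N>0$ and all distinct $x,y\in\Lambda^a_{N/2}$,
\[
\langle\sigma_x;\sigma_y\rangle^f_{\Lambda_N,a,h}\le C_0\,a^{1/4}|x-y|^{-1/4}\exp\big[-C_1h^{8/15}|x-y|\big].
\]
\end{theorem}

The infinite-volume bound of \cite{CJN20} follows by letting $N\to\infty$. The original proof relies on conformal loop and measure ensembles. Klausen and Raoufi \cite{KR22} replaced these by an exploration of the random current backbone, a coupling with the random-cluster model, and the near-critical RSW estimate of \cite{DCM22}. The simplest proof we know of, and the closest to ours, is that of \cite{JK25}. There, near-critical RSW and one-arm estimates and a second moment argument produce loops through the ghost vertex in the random-cluster model. These loops are then passed to the loop $O(1)$ model and from there to a random current. For dimensions $d\ge4$, see the recent work of Panis \cite{Pan26}, which is based on a Simon--Lieb type inequality.

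Our argument runs as follows. Rescale to $\Z^2$, where the field is $H=a^{15/8}h$. Like \cite{KR22,JK25}, we start from the switching lemma. It reduces the theorem to showing that, for a fixed connected set $K\ni x,y$, deleting $K$ lowers the total magnetization, integrated over the field from $0$ to $H$, by an amount of order $|x-y|/r$, where $r\approx H^{-8/15}$. In a weak field, two spins at distance about $r$ have covariance at least of order $r^{-1/4}$. Suppose that $K$ separates them inside a box of size $kr$. Once $K$ is deleted, their covariance is at most a product of two one-point functions of that box, which is of order $(kr)^{-1/4}$. For a large constant $k$, each separated pair therefore loses a covariance of order $r^{-1/4}$. By planarity there are at least of order $r^3|x-y|$ such pairs. Integrating twice in the field gives the required $H^2\cdot r^{-1/4}\cdot r^3|x-y|\approx|x-y|/r$.

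Thus no connection to the ghost has to be constructed. We use neither the random-cluster model nor the loop $O(1)$ model, and no crossing or second moment estimate. The only quantitative inputs are the zero-field bounds \eqref{eq:1pt} and \eqref{eq:2pt} below; bounds of this kind also enter all the earlier proofs.

\section{Proof of the main result}

\subsection{Classical facts about the Ising model}

From now on we work on $\Z^2$. Let $B_n:=\Lambda_n\cap\Z^2$ and $B_n(u):=u+B_n$. For integer $n$, the boundary $\partial B_n(u)$ consists of the sites at $\ell^\infty$-distance $n$ from $u$. Given a finite set $V\subset\Z^2$ and a field $\hh=(\hh_z)$ with all $\hh_z\ge0$, let
\[
Z_{V,\hh}:=2^{-|V|}\sum_{\sigma\in\{-1,+1\}^V}\exp\Big[\beta_c\sum_{uv\subset V}\sigma_u\sigma_v+\sum_{z\in V}\hh_z\sigma_z\Big],
\]
and let $\langle\cdot\rangle_{V,\hh}$ be the corresponding expectation. A number in place of $\hh$ denotes a constant field. Under $\langle\cdot\rangle_{V,\hh}$ we set $\sigma_z:=0$ for $z\notin V$. With this convention, for all sites $u,v$,
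\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial\hh_v}\log Z_{V,\hh}=\langle\sigma_v\rangle_{V,\hh},\qquad
\frac{\partial}{\partial\hh_v}\langle\sigma_u\rangle_{V,\hh}=\langle\sigma_u;\sigma_v\rangle_{V,\hh}.
\end{equation}
For a box $B$, a superscript $+$, as in $\langle\cdot\rangle^+_{B,\hh}$ or $\langle\cdot\rangle^+_{B\setminus K,\hh}$, means that the spins present on $\partial B$ are fixed to $+1$. This amounts to raising the field on $\partial B$ to $+\infty$, which also decouples $B$ from any sites outside it.

\subsubsection*{Correlation inequalities}
For nonnegative fields, including infinite ones, we have:
\begin{itemize}
\item[(GKS)] $\langle\sigma_u\rangle_{V,\hh}$ and $\langle\sigma_u\sigma_v\rangle_{V,\hh}$ are nonnegative, and nondecreasing in $V$ and in $\hh$ \cite{Gri67,KS68};
\item[(GHS)] $\langle\sigma_u;\sigma_v\rangle_{V,\hh}$ is nonincreasing in $\hh$ \cite{GHS70}.
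\end{itemize}

\subsubsection*{Estimates at zero field}
Let $\langle\cdot\rangle_{\Z^2}$ be the limit of $\langle\cdot\rangle_{V,0}$ as $V\uparrow\Z^2$. There are $c_0,C_2\in(0,\infty)$ such that, for all integers $n\ge1$ and all $u\ne v$,
\begin{gather}
\langle\sigma_0\rangle^+_{B_n,0}\le C_2n^{-1/8},\label{eq:1pt}\\
c_0|u-v|^{-1/4}\le\langle\sigma_u\sigma_v\rangle_{\Z^2}\le C_2|u-v|^{-1/4}.\label{eq:2pt}
\end{gather}
The first bound is the critical one-arm estimate written in terms of spins, and the second goes back to Wu \cite{Wu66,MW73}. See Lemma 5.4 and Proposition 5.5 of \cite{DCHN11}.

\subsubsection*{The switching lemma}
Join every site of $V$ to a ghost vertex $\mathfrak g$. Set $J_e:=H\ge0$ on these new edges and $J_e:=\beta_c$ on the edges of $V$. A current $\nn$ assigns a nonnegative integer to each edge. Its weight is $w(\nn):=\prod_eJ_e^{\nn_e}/\nn_e!$, and $\partial\nn$ is the set of vertices $z$ for which $\sum_{e\ni z}\nn_e$ is odd. Then $Z_{V,H}=\sum_{\partial\nn=\emptyset}w(\nn)$, and the switching lemma (\cite{GHS70}, \cite[Lemma 3.2]{Aiz82}) gives, for distinct $x,y\in V$,
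\begin{equation}\label{eq:switch}
Z_{V,H}^2\,\langle\sigma_x;\sigma_y\rangle_{V,H}=\sum_{\partial\nn=\{x,y\},\ \partial\mm=\emptyset}w(\nn)w(\mm)\,\mathbf 1[\mathfrak g\notin\mathcal C_x],
\end{equation}
where $\mathcal C_x$ is the set of vertices joined to $x$ by edges with $\nn_e+\mm_e>0$.

\subsection{Proof of Theorem \ref{thm:main}}

Let $K\subset V$, and let $k\ge3$ and $r\ge1$ be integers. We call an ordered pair $(u,v)$ of distinct sites \emph{separated} if
\[
|u-v|\le3r,\qquad B_{2kr}(u)\subset V,\qquad\text{and no path in }B_{2kr}(u)\setminus K\text{ joins }u\text{ to }v.
\]
Paths are nearest-neighbor paths, and the last condition holds in particular when $u\in K$ or $v\in K$. Our first lemma shows that deleting $K$ lowers the covariance of every separated pair by a definite amount. Its proof follows that of the theorem.

\begin{lemma}\label{lem:pair}
There are an integer $k\ge3$ and a constant $c_1>0$ such that, for all finite $V$, all $K\subset V$, all $r\ge1$, all separated pairs $(u,v)$ and all fields with $0\le\hh\le(kr)^{-15/8}$,
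\[
\langle\sigma_u;\sigma_v\rangle_{V,\hh}-\langle\sigma_u;\sigma_v\rangle_{V\setminus K,\hh}\ge c_1r^{-1/4}.
\]
\end{lemma}

The second lemma bounds the truncated two-point function in terms of the magnetization lost by deleting $K$, namely
\[
D^K_u(\hh):=\langle\sigma_u\rangle_{V,\hh}-\langle\sigma_u\rangle_{V\setminus K,\hh}.
\]
By GKS, $D^K_u(\hh)\ge0$.

\begin{lemma}\label{lem:cluster}
For every box $V$, all distinct $x,y\in V$ and all $H\ge0$,
\[
\langle\sigma_x;\sigma_y\rangle_{V,H}\le\langle\sigma_x\sigma_y\rangle_{V,0}\,\max_K\,\exp\Big[-2\int_0^H\sum_{u\in V}D^K_u(t)\,dt\Big],
\]
where the maximum is over connected sets $K\subset V$ containing $x$ and $y$.
\end{lemma}

\begin{proof}
We split the sum in \eqref{eq:switch} according to the value $K$ of $\mathcal C_x$. This is a connected subset of $V$, and it contains $y$ because $\partial\nn=\{x,y\}$. Both currents vanish on all edges from $K$ to $(V\setminus K)\cup\{\mathfrak g\}$. On $(V\setminus K)\cup\{\mathfrak g\}$ they are arbitrary sourceless currents. Hence
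\[
\langle\sigma_x;\sigma_y\rangle_{V,H}=\sum_KA_K\Big(\frac{Z_{V\setminus K,H}}{Z_{V,H}}\Big)^2,
\]
where $A_K\ge0$ is the total weight of the pairs of currents on the edges of $K$ which have sources $\{x,y\}$ and $\emptyset$ and whose sum connects $K$. No ghost edge is involved in $A_K$, so $A_K$ does not depend on $H$. By \eqref{eq:deriv},
\[
\frac{Z_{V\setminus K,H}}{Z_{V,H}}=\frac{Z_{V\setminus K,0}}{Z_{V,0}}\exp\Big[-\int_0^H\sum_{u\in V}D^K_u(t)\,dt\Big].
\]
Finally, the first display at $H=0$ reads $\sum_KA_K(Z_{V\setminus K,0}/Z_{V,0})^2=\langle\sigma_x\sigma_y\rangle_{V,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $H:=a^{15/8}h\in(0,1]$, $n:=N/a$ and $V:=B_n$. After dividing all lengths by $a$, the claim becomes
\begin{equation}\label{eq:goal}
\langle\sigma_x;\sigma_y\rangle_{V,H}\le C_0|x-y|^{-1/4}\exp\big[-C_1H^{8/15}|x-y|\big]\qquad\text{for distinct }x,y\in B_{n/2}.
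\end{equation}
Take $k$ and $c_1$ from Lemma \ref{lem:pair}, and set
\[
r:=\lceil H^{-8/15}\rceil\le2H^{-8/15},\qquad b:=(kr)^{-15/8}\le H,\qquad\ell:=\Big\lfloor\frac{\|x-y\|_\infty}{4r}\Big\rfloor\ge\frac{H^{8/15}|x-y|}{12}-1.
\]
Fix a connected set $K\subset V$ containing $x$ and $y$. For $u\in V$, let $W_u$ be the set of sites $v$ such that $(u,v)$ is separated. A counting argument, given as Lemma \ref{lem:count} in the appendix, shows that
\begin{equation}\label{eq:count}
\sum_{u\in V}|W_u|\ge(\ell-4k)\,r^4.
\end{equation}

Fix $u\in V$ and $t\in[0,b]$. For $s\in[0,t]$, let $\hh^s$ be the field equal to $s$ on $W_u$ and to $t$ elsewhere. Since $D^K_u(\hh^0)\ge0$, \eqref{eq:deriv} and Lemma \ref{lem:pair} give
\[
D^K_u(t)\ge D^K_u(\hh^t)-D^K_u(\hh^0)=\int_0^t\sum_{v\in W_u}\Big[\langle\sigma_u;\sigma_v\rangle_{V,\hh^s}-\langle\sigma_u;\sigma_v\rangle_{V\setminus K,\hh^s}\Big]ds\ge c_1r^{-1/4}|W_u|\,t.
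\]
We sum over $u$ and integrate over $t\in[0,b]$. Using \eqref{eq:count}, and $D^K_u(t)\ge0$ for $t\in[b,H]$, we obtain
\[
2\int_0^H\sum_{u\in V}D^K_u(t)\,dt\ge c_1b^2r^{15/4}(\ell-4k)=\kappa(\ell-4k),\qquad\text{where }\kappa:=c_1k^{-15/4}.
\]
This bound does not depend on $K$, so Lemma \ref{lem:cluster} yields
\[
\langle\sigma_x;\sigma_y\rangle_{V,H}\le e^{\kappa(4k+1)}\,\langle\sigma_x\sigma_y\rangle_{V,0}\,\exp\big[-\kappa H^{8/15}|x-y|/12\big].
\]
By GKS and \eqref{eq:2pt}, $\langle\sigma_x\sigma_y\rangle_{V,0}\le C_2|x-y|^{-1/4}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
Conditioning on a cluster of two currents, as in Lemma \ref{lem:cluster}, is a classical device; see \cite{Aiz82,ABF87}. The connected set forced by the sources in \eqref{eq:switch} is also the starting point of \cite{KR22,JK25}, and of the fixed-field bound in \cite{Ott20}. The magnetization estimate \eqref{eq:mag} below is the GHS argument of \cite[Section 2]{CGN14}, applied to a single spin. As far as we know, Lemma \ref{lem:pair} and its use to bound $D^K_u$ are new.
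\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Let $k\ge3$ be arbitrary for now, and write $L:=kr$, $b:=L^{-15/8}$ and $B:=B_{2L}(u)$. By GHS and GKS, $\langle\sigma_0;\sigma_z\rangle^+_{B_L,t}\le\langle\sigma_0\sigma_z\rangle_{B_L,0}\le\langle\sigma_0\sigma_z\rangle_{\Z^2}$ for all $t\ge0$. Integrating over $t\in[0,b]$ and using \eqref{eq:1pt} and \eqref{eq:2pt}, we get
\begin{equation}\label{eq:mag}
\langle\sigma_0\rangle^+_{B_L,b}\le\langle\sigma_0\rangle^+_{B_L,0}+b\sum_{z\in B_L}\langle\sigma_0\sigma_z\rangle_{\Z^2}\le C_3L^{-1/8},
\end{equation}
because the sum is $O(L^{7/4})$. The constant $C_3$ depends only on $C_2$. Both $B_L(u)$ and $B_L(v)$ lie in $B$, so GKS and \eqref{eq:mag} imply
\begin{equation}\label{eq:product}
\langle\sigma_u\rangle^+_{B,b}\,\langle\sigma_v\rangle^+_{B,b}\le C_3^2L^{-1/4}.
\end{equation}

We now raise the field from $\hh$ to $+\infty$ on $\partial B$ and to $b$ elsewhere, first in $V$ and then in $V\setminus K$. In $V$, we apply GHS, and then GKS together with \eqref{eq:product} and \eqref{eq:2pt}:
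\[
\langle\sigma_u;\sigma_v\rangle_{V,\hh}\ge\langle\sigma_u;\sigma_v\rangle^+_{B,b}\ge\langle\sigma_u\sigma_v\rangle_{\Z^2}-C_3^2L^{-1/4}\ge c_0(3r)^{-1/4}-C_3^2L^{-1/4}.
\]
In $V\setminus K$, the covariance vanishes if $u\in K$ or $v\in K$. Otherwise $u$ and $v$ lie in different components of $B\setminus K$, so their spins are independent under $\langle\cdot\rangle^+_{B\setminus K,b}$. By GKS and \eqref{eq:product},
\[
\langle\sigma_u;\sigma_v\rangle_{V\setminus K,\hh}\le\langle\sigma_u\sigma_v\rangle^+_{B\setminus K,b}=\langle\sigma_u\rangle^+_{B\setminus K,b}\,\langle\sigma_v\rangle^+_{B\setminus K,b}\le C_3^2L^{-1/4}.
\]
The difference of the two covariances is thus at least $c_1r^{-1/4}$, where $c_1:=3^{-1/4}c_0-2C_3^2k^{-1/4}$. It remains to choose $k$ so large that $c_1>0$.
\end{proof}

\section*{Appendix}

We prove the count \eqref{eq:count}. It rests on the fact that a left-right and a top-bottom crossing of a rectangle must meet.

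\begin{lemma}\label{lem:count}
Let $V=B_n$, let $x,y\in B_{n/2}$, and let $K\subset V$ be a connected set containing $x$ and $y$. For all integers $k\ge3$ and $r\ge1$, there are at least $(\ell-4k)r^4$ separated pairs, where $\ell=\lfloor\|x-y\|_\infty/(4r)\rfloor$.
\end{lemma}

\begin{proof}
We may assume that $\ell>4k$. Since $2\ell r\le\|x-y\|_\infty/2\le n/2$, we have $B_{2\ell r}(x)\subset V$. Translate everything so that $x=0$. As $y\notin B_{\ell r}$, the set $K$ contains a path in $B_{\ell r}$ from $0$ to $\partial B_{\ell r}$. After a rotation, we may assume that this path ends on the right side. Then $K$ contains a left-right crossing of $[0,\ell r]\times[-\ell r,\ell r]$. Consequently, in the strip $\Sigma:=[0,\ell r]\times\mathbb R$, every path from height at most $-\ell r$ to height at least $\ell r$ meets $K$.

Consider the disjoint squares
\[
Q_{i,j}:=(ir,jr)+\{0,\dots,r-1\}^2,\qquad2k\le i<\ell-2k,\quad-\ell-1\le j\le\ell.
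\]
Every site $u$ of these squares satisfies $B_{2kr}(u)\subset\Sigma\cap B_{2\ell r}\subset\Sigma\cap V$. Fix $i$, and choose $u_j\in Q_{i,j}$ uniformly at random, independently for each $j$. Then $|u_j-u_{j+1}|\le3r$. At least one of the pairs $(u_j,u_{j+1})$ is separated, since otherwise we could concatenate paths to join $u_{-\ell-1}$ to $u_\ell$ in $\Sigma\setminus K$. Taking expectations,
\[
1\le r^{-4}\sum_{j=-\ell-1}^{\ell-1}\#\{\text{separated pairs in }Q_{i,j}\times Q_{i,j+1}\}.
\]
Summing over the $\ell-4k$ values of $i$ completes the proof.
\end{proof}

\end{document}
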